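\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\GUE}{\mathrm{GUE}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of Tracy--Widom fluctuations\\ for the inhomogeneous corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
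We consider the corner growth model whose weight at $(i,j)$ is geometric with parameter $a_ib_j$, where $(a_i)$ and $(b_j)$ are ergodic sequences. E.~Emrah proved that the last-passage times have Tracy--Widom GUE fluctuations and satisfy a right tail bound in the strictly concave region of the shape function. His argument requires uniform control of a random family of implicitly defined steepest-descent curves. We replace these curves with one explicit contour, made of two arcs of logarithmic spirals. An elementary identity shows that each factor of the integrand is separately monotone along this contour, whatever the parameters are. The resulting estimates have absolute constants, and both theorems follow quickly. We also deduce the variational formula for the shape function, for geometric and exponential weights and in all directions, without any joint ergodicity assumption.
\end{abstract}

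\section{Introduction}

\subsection{The corner growth model}

Attach a random weight $W(i,j)\ge0$ to each site of $\bbN^2$. A cluster grows from the corner of the quadrant, and absorbs the site $(i,j)$ at $W(i,j)$ units of time after it has absorbed all other sites weakly below and to the left of it. The site $(m,n)$ is then absorbed at the \emph{last-passage time}
\[
G(m,n)=\max_{\pi}\sum_{(i,j)\in\pi}W(i,j),
\]
where $\pi$ ranges over the up-right lattice paths from $(1,1)$ to $(m,n)$. H.~Rost \cite{Rost} found the first-order growth of $G$ for i.i.d.\ exponential weights. K.~Johansson \cite{Joh00} showed that the fluctuations of $G$ follow the Tracy--Widom GUE distribution $F_{\GUE}$ for i.i.d.\ geometric or exponential weights. E.~Emrah \cite{Thesis} obtained such results for weights whose parameters depend on the column and the row. Our purpose is to give a simpler proof of his fluctuation theorem. His other two main results will come from the same estimate.

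Section \ref{S2} derives the known determinantal formula for the law of $G(m,n)$. Section \ref{S3} contains the new argument and proves the fluctuation and right tail results. Section \ref{S4} deduces the limit shape. Standard facts on $F_{\GUE}$ and on Fredholm determinants are collected in Appendix \ref{App}.

\subsection{Inhomogeneous geometric and exponential weights}

Let $\bfa=(a_i)_{i\in\bbN}$ and $\bfb=(b_j)_{j\in\bbN}$ be random sequences, each of them stationary and ergodic. Their joint law is arbitrary. Given $(\bfa,\bfb)$, the weights are independent, and we denote their law by $\bfP_{\bfa,\bfb}$. In the \emph{geometric model}, $a_i,b_j\in(0,1)$ and
\[
\bfP_{\bfa,\bfb}(W(i,j)\ge x)=(a_ib_j)^x\quad\text{for }x\in\bbZ_+.
\]
In the \emph{exponential model}, $a_i,b_j\in(0,\infty)$ and $\bfP_{\bfa,\bfb}(W(i,j)\ge x)=e^{-(a_i+b_j)x}$ for $x\ge0$. Let $\alpha$ and $\beta$ be the laws of $a_1$ and $b_1$. Write $\underline\alpha,\underline\beta$ for the left endpoints and $\bar\alpha,\bar\beta$ for the right endpoints of their supports.

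\subsection{Main results}

In the geometric model, define
\[
g_z(s,t)=s\int\frac{a}{z-a}\,\alpha(\dd a)+t\int\frac{bz}{1-bz}\,\beta(\dd b)\quad\text{for }s,t>0\text{ and }z\in[\bar\alpha,1/\bar\beta].
\]
When $\bar\alpha\bar\beta<1$, define also
\[
c_1=\frac{\int b(1-b\bar\alpha)^{-2}\beta(\dd b)}{\int a(\bar\alpha-a)^{-2}\alpha(\dd a)},\qquad
c_2=\frac{\int b(\bar\beta-b)^{-2}\beta(\dd b)}{\int a(1-a\bar\beta)^{-2}\alpha(\dd a)}.
\]
The condition $c_1<r<c_2$ says that $\partial_zg_z(r,1)$ has a negative limit as $z\downarrow\bar\alpha$ and a positive limit as $z\uparrow1/\bar\beta$. The empirical counterpart of $g_z(m/n,1)$ is
\[
g_{m,n}(z)=\frac1n\sum_{i=1}^m\frac{a_i}{z-a_i}+\frac1n\sum_{j=1}^n\frac{b_jz}{1-b_jz}\quad\text{for }\max_{i\le m}a_i<z<\min_{j\le n}\frac1{b_j}.
\]
This function is strictly convex and diverges at both endpoints, so it has a unique minimizer $\zeta_{m,n}$. Put
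\[
\gamma_{m,n}=g_{m,n}(\zeta_{m,n}),\qquad\sigma_{m,n}=\Big(\tfrac12\,\zeta_{m,n}^2\,g_{m,n}''(\zeta_{m,n})\Big)^{1/3}.
\]
The main theorem is the following statement from \cite[Section 4.2]{Thesis}.

\begin{thm}\label{Tmain}
In the geometric model, assume that $\bar\alpha\bar\beta<1$ and $c_1<r<c_2$. Let $m_k,n_k\in\bbN$ satisfy $n_k\to\infty$ and $m_k/n_k\to r$.
\begin{enumerate}[(a)]
\item For a.e.\ $(\bfa,\bfb)$,
\[
\lim_{k\to\infty}\bfP_{\bfa,\bfb}\big(G(m_k,n_k)\le n_k\gamma_{m_k,n_k}+n_k^{1/3}\sigma_{m_k,n_k}s\big)=F_{\GUE}(s)\quad\text{for all }s\in\bbR.
\]
\item There are deterministic $C,c>0$ and, for a.e.\ $(\bfa,\bfb)$, an index $k_0$ such that
\[
\bfP_{\bfa,\bfb}\big(G(m_k,n_k)\ge n_k\gamma_{m_k,n_k}+n_ks\big)\le Ce^{-cn_k(s^{3/2}\wedge s)}\quad\text{for all }s\ge0\text{ and }k\ge k_0.
\]
\end{enumerate}
\end{thm}

The law of $G(m,n)$ is expressed through contour integrals of a product of $m+n$ factors, one for each column and each row. We normalize each factor so that it is the moment generating function of a centered geometric variable, or its reciprocal. In the coordinate $\log(z/\zeta_{m,n})$, the Gaussian part of each factor has modulus one on the two diagonals of the complex plane. Near the origin, the direction in which the modulus changes along a diagonal is thus decided by the third cumulant, which is positive. Lemma \ref{Lfactor}(a) shows that this monotonicity persists for half a turn around $z=0$, which is just enough to close the contour. There is therefore no need to balance the columns against the rows away from the saddle point, or to adapt the contour to the parameters.

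We prove Theorem \ref{Tmain} through a statement about arbitrary deterministic parameters, Theorem \ref{Tdet}. That statement also yields the shape function.

\begin{thm}\label{Tshape}
For a.e.\ $(\bfa,\bfb)$, $\bfP_{\bfa,\bfb}$-almost surely,
\[
\lim_{N\to\infty}N^{-1}G(\lfloor Ns\rfloor,\lfloor Nt\rfloor)=g(s,t)\in(0,\infty]\quad\text{for all }s,t>0.
\]
Here $g(s,t)=\inf_{z\in[\bar\alpha,1/\bar\beta]}g_z(s,t)$ in the geometric model, and in the exponential model
\[
g(s,t)=\inf_{z\in[-\underline\alpha,\underline\beta]}\bigg\{s\int\frac{\alpha(\dd a)}{a+z}+t\int\frac{\beta(\dd b)}{b-z}\bigg\}.
\]
\end{thm}

The interval of minimization may be a single point. If it is not, its endpoints can be omitted by monotone convergence. Hence Theorem \ref{Tshape} contains the four shape theorems of \cite[Section 2.2]{Thesis}, which assume in addition that the pair $(\bfa,\bfb)$ is totally ergodic.

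\subsection{Literature review}

The closest earlier work is \cite{Thesis}, and we know of no other proof of Theorem \ref{Tmain} in its full generality. Following J.~Gravner, C.~Tracy and H.~Widom \cite{GTW}, that proof integrates along exact steepest-descent curves. It determines their global behavior and bounds their positions and lengths uniformly in $k$ \cite[Sections 4.3--4.5, A.2--A.4]{Thesis}. Lemmas \ref{Lfactor} and \ref{Lint} below replace all of this material.

The choice of contours is also the main technical issue in related problems. For complex Wishart matrices with a general covariance, N.~El Karoui \cite{EK} assembles contours from several explicit pieces, while W.~Hachem, A.~Hardy and J.~Najim \cite{HHN} obtain them from the maximum principle. D.~Dauvergne, M.~Nica and B.~Vir\'ag \cite{DNV} use parameter-dependent contours to treat i.i.d.\ geometric weights in all parameter regimes. Steepest descent for other inhomogeneous Schur measures is carried out in \cite{KPS}. Recently, S.-S.~Byun, Y.-G.~Jung and N.~Simm \cite{BJS} treated parameters in geometric progression by means of a $q$-deformed Jacobi ensemble.

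Several of our ingredients are borrowed. The determinantal formula is due to Johansson \cite{Joh01}, A.~Okounkov \cite{Oko}, and A.~Borodin and Okounkov \cite{BO}. We pass to the limit in it through Hilbert--Schmidt convergence of two Hankel factors, and we move the contour slightly off the saddle point to gain decay. Both devices are used in \cite{BBP,EK}. Wedge contours with slopes $\pm1$ appear in work on polymers, for example in \cite{BCF}. What we add is the observation that, in the logarithmic coordinate, this wedge works for each geometric factor separately and with a uniform rate.

The shape formula was proved in \cite{Emr16}, after a special case in \cite{SK}, using subadditivity, stationary models and convex duality. Emrah, C.~Janjigian and T.~Sepp\"al\"ainen extended it to deterministic parameters in the exponential model \cite{EJS21}. They also derived right tail bounds for i.i.d.\ exponential weights from stationarity \cite{EJS20}. Those methods need less algebraic input than ours, but they do not identify the limit distribution.

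\subsection{Notation and conventions}

We write $\bbN=\{1,2,\dots\}$, $\bbZ_+=\bbN\cup\{0\}$ and $1/0=\infty$. The imaginary unit is $\ii$, and $\wedge$, $\vee$ denote minimum and maximum. The second and third cumulants of a geometric variable with mean $\mu$ are
\[
\kappa_2(\mu)=\mu(1+\mu),\qquad\kappa_3(\mu)=\mu(1+\mu)(1+2\mu).
\]
From Section \ref{S2} through Section \ref{S3TW}, the parameters $a_1,\dots,a_m,b_1,\dots,b_n\in(0,1)$ of the geometric model are deterministic. In those sections $C$, $c$ and the constants implied by $O(\cdot)$ are positive \emph{absolute} constants, which may change from line to line. We abbreviate $G=G(m,n)$, $\zeta=\zeta_{m,n}$ and $\bfP=\bfP_{\bfa,\bfb}$.

\section{One-point distribution of the last-passage time}\label{S2}

Let $H(z)=\prod_{j\le n}(1-b_jz)\big/\prod_{i\le m}(1-a_i/z)$. For $x\in\bbN$, define
\begin{equation}\label{EAB}
A(x)=\frac1{2\pi\ii}\oint_{|z|=1}\frac{H(\zeta z)}{H(\zeta)}z^{x-1}\,\dd z,\qquad
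B(x)=\frac1{2\pi\ii}\oint_{|z|=1}\frac{H(\zeta)}{H(\zeta/z)}z^{x-1}\,\dd z.
\end{equation}
For $L\in\bbN$, let $\sfA_L$ and $\sfB_L$ be the operators on $\ell^2(\bbZ_+)$ with entries $A(L+x+y)$ and $B(L+x+y)$. The next formula is well known \cite{BO,Joh01,Oko}. We include the standard derivation for completeness.

\begin{prop}\label{Pdet}
The operators $\sfA_L,\sfB_L$ are Hilbert--Schmidt, and $\bfP(G<L)=\det(I-\sfA_L\sfB_L)$.
\end{prop}

\begin{proof}
The constants $H(\zeta)$ cancel in the product, and replacing $(a_i,b_j)$ with $(a_i/\zeta,b_j\zeta)$ preserves the law of $G$. So it suffices to prove the claim with $H(z)$ and $1/H(1/z)$ in place of the two ratios in \eqref{EAB}. We do this for all parameters in $[0,1)$.

Shrinking the circle shows that $A(x)$ and $B(x)$ decay exponentially in $x$, locally uniformly in the parameters. Hence the operators are Hilbert--Schmidt and the determinant is continuous in the parameters. So is $\bfP(G<L)$, which is a polynomial. Appending parameters equal to zero changes neither side. We may therefore assume that $m=n$ and that the parameters are positive and distinct.

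The RSK correspondence \cite[Chapter 7]{Stanley} gives, as in \cite{Joh01},
\[
\bfP(G<L)=\prod_{i,j}(1-a_ib_j)\sum_{L>\lambda_1\ge\dots\ge\lambda_n\ge0}s_\lambda(a)s_\lambda(b),\qquad s_\lambda(a)=\frac{\det[a_i^{\lambda_j+n-j}]}{\det[a_i^{n-j}]}.
\]
Put $N=L+n-1$, $M=[(1-a_ib_j)^{-1}]$, $X=\diag(a_i^N)$ and $Y=\diag(b_j^N)$. By the Cauchy--Binet identity, $\bfP(G<L)$ equals $\det[\sum_{0\le l<N}(a_ib_j)^l]=\det(M-XMY)$ times a factor that does not depend on $L$. Letting $L\to\infty$ identifies this factor as $1/\det M$. The inverse of the Cauchy matrix is $M^{-1}=QM^TP$, where $P$ and $Q$ are diagonal with entries
\[
p_i=\frac{\prod_l(1-a_ib_l)}{\prod_{l\ne i}(a_i-a_l)},\qquad q_j=\frac{\prod_l(1-a_lb_j)}{\prod_{l\ne j}(b_j-b_l)}.
\]
Thus $\bfP(G<L)=\det(I-XMYQM^TP)$.

By the residue theorem, $A(x)=\sum_ip_ia_i^{x+n-1}$ and $B(x)=\sum_jq_jb_j^{x+n-1}$. In terms of the $n\times\infty$ matrices $U=[a_i^x]$ and $V=[b_j^x]$, $x\in\bbZ_+$, this reads $\sfA_L=U^TPXU$ and $\sfB_L=V^TYQV$. Since $UV^T=M$, moving $U^TP$ to the right end of the product turns $\det(I-\sfA_L\sfB_L)$ into $\det(I-XMYQM^TP)$.
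\end{proof}

\section{Fluctuations and right tail deviations}\label{S3}

\subsection{Results for deterministic parameters}

Let $\mu_i(z)=a_i/(z-a_i)$ and $\nu_j(z)=b_jz/(1-b_jz)$, and write $\mu_i,\nu_j$ for their values at $z=\zeta$. Put $\Gamma=n\gamma_{m,n}$ and $\Sigma=n^{1/3}\sigma_{m,n}$. We have $z\mu_i'(z)=-\kappa_2(\mu_i(z))$, $z\nu_j'(z)=\kappa_2(\nu_j(z))$ and $g_{m,n}'(\zeta)=0$. Therefore
\begin{equation}\label{Ecum}
\Gamma=\sum_i\mu_i+\sum_j\nu_j,\qquad\sum_i\kappa_2(\mu_i)=\sum_j\kappa_2(\nu_j),\qquad2\Sigma^3=\sum_i\kappa_3(\mu_i)+\sum_j\kappa_3(\nu_j).
\end{equation}
Define
\[
D=1+\max_{i,j}(\mu_i\vee\nu_j),\qquad R=\Sigma/D.
\]
The ratio $R$ compares the scale of the fluctuations with the contribution of a single column or row, as in the Lindeberg condition.

\begin{thm}\label{Tdet}\leavevmode
\begin{enumerate}[(a)]
\item Along any sequence of dimensions and parameters for which $R\to\infty$, we have $\bfP(G\le\Gamma+s\Sigma)\to F_{\GUE}(s)$ for all $s\in\bbR$.
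\item If $\Sigma\ge1$, then $\bfP(G\ge\Gamma+s\Sigma)\le Ce^{-cs(\sqrt s\wedge R)}$ for all $s\ge0$.
\end{enumerate}
\end{thm}

We record three consequences of \eqref{Ecum}. The first also uses $\mu_i\ge a_i/\zeta$ and $\nu_j\ge b_j\zeta$.
\begin{equation}\label{Esize}
2\Sigma^3\ge\Gamma\ge2\Big(\sum_ia_i\sum_jb_j\Big)^{1/2},\qquad\Sigma^3\le D^2\Gamma\le D^3(m+n),\qquad D\le1+\Sigma.
\end{equation}
Since $\Sigma\ge R$, we may assume that $\Sigma\ge1$ throughout the proof of Theorem \ref{Tdet}. Then $R\ge1/2$.

\subsection{Descent along a logarithmic spiral}

For $\mu>0$, let $\psi_\mu(u)=e^{\mu u}(1+\mu-\mu e^u)$. This is the reciprocal of the moment generating function of a centered geometric variable.

\begin{lem}\label{Lfactor}
For every $\mu>0$,
\begin{enumerate}[(a)]
\item $\displaystyle\frac{\dd}{\dd t}\log|\psi_\mu(t+\ii t)|\ge\frac{c\,\kappa_3(\mu)\,t^2}{1+\mu^2t^2}$ \ for $t\in[-\pi,\pi]$,
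\item $\displaystyle\log\psi_\mu(u)=-\kappa_2(\mu)\frac{u^2}2-\kappa_3(\mu)\frac{u^3}6+O\big((1+\mu)\kappa_3(\mu)|u|^4\big)$ \ for $|u|\le\dfrac1{4(1+\mu)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function
\[
h(t)=|1-\mu(e^{t+\ii t}-1)|^2=(1+\mu)^2-2\mu(1+\mu)e^t\cos t+\mu^2e^{2t}
\]
satisfies $0<h(t)\le C(1+\mu^2t^2)$ on $[-\pi,\pi]$. The derivative in question is $(\mu h+h'/2)/h$, and
\begin{align*}
\mu h(t)+\tfrac12h'(t)&=\mu(1+\mu)\Big\{\mu(1-2e^t\cos t+e^{2t})+(1-e^t\cos t+e^t\sin t)\Big\}\\
&=\mu(1+\mu)\Big\{\mu\,|e^{t+\ii t}-1|^2+2\int_0^te^v\sin v\,\dd v\Big\}.
\end{align*}
The functions $|e^{t+\ii t}-1|^2$ and $2\int_0^te^v\sin v\,\dd v$ are positive for $0<|t|\le\pi$, and are asymptotic to $2t^2$ and $t^2$ at the origin. So the expression in braces is at least $c(1+2\mu)t^2$.

(b) On the given disk, $|e^u|\le3/2$ and $\mu|e^u-1|\le1/2$. Hence $\psi_\mu$ has no zero there, and $y(u)=\mu e^u/(1+\mu-\mu e^u)$ satisfies $|y|\le3\mu$. We have $\psi_\mu(0)=1$, $(\log\psi_\mu)'=\mu-y$, $y(0)=\mu$ and $y'=y(1+y)$. The next three derivatives of $\log\psi_\mu$ are therefore $-\kappa_2(y)$, $-\kappa_3(y)$ and $-y(1+y)(1+6y+6y^2)=O((1+\mu)\kappa_3(\mu))$. Apply Taylor's formula.
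\end{proof}

By the first identity in \eqref{Ecum},
\[
F(w):=e^{\Gamma w/\Sigma}\,\frac{H(\zeta e^{w/\Sigma})}{H(\zeta)}=\frac{\prod_j\psi_{\nu_j}(w/\Sigma)}{\prod_i\psi_{\mu_i}(-w/\Sigma)}.
\]
Integrating Lemma \ref{Lfactor}(a) from the origin gives, for $0\le t\le\pi$,
\[
\log|\psi_{\nu_j}(-t-\ii t)|\le-\frac{c\,\kappa_3(\nu_j)t^3}{1+D^2t^2},\qquad\log|\psi_{\mu_i}(t+\ii t)|\ge\frac{c\,\kappa_3(\mu_i)t^3}{1+D^2t^2}.
\]
Replace $t$ with $t/\Sigma$ and sum over all factors. By \eqref{Ecum} and the symmetry $|F(\bar w)|=|F(w)|$,
\begin{equation}\label{Eglobal}
|F(-|t|+\ii t)|\le\exp\big\{-c(|t|^3\wedge R^2|t|)\big\}\quad\text{for }|t|\le\pi\Sigma.
\end{equation}
Next sum Lemma \ref{Lfactor}(b) over all factors. The quadratic terms cancel by \eqref{Ecum}, which leaves
\begin{equation}\label{Elocal}
F(w)=\exp\big\{-w^3/3+O(|w|^4/R)\big\}\quad\text{for }|w|\le R/4.
\end{equation}

\subsection{Integral asymptotics and estimates}

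\begin{lem}\label{Lint}
For $x\in\bbN$, put $s=(x-\Gamma)/\Sigma$. The following hold for $A$, and likewise for $B$.
\begin{enumerate}[(a)]
\item For each $s_0>0$, $\Sigma A(x)-\Ai(s)\to0$ as $R\to\infty$, uniformly over $|s|\le s_0$.
\item $\Sigma|A(x)|\le Ce^{-cs(\sqrt s\wedge R)}$ whenever $s\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Interchanging columns and rows replaces $\zeta$ with $1/\zeta$, swaps $A$ with $B$, and preserves $\Gamma$, $\Sigma$ and $R$. So it is enough to treat $A$. For $0\le\delta\le R/8$, let $\mathcal C_\delta$ be the path
\[
w(t)=-(|t|\vee\delta)+\ii t,\qquad-\pi\Sigma\le t\le\pi\Sigma.
\]
Then $z=e^{w(t)/\Sigma}$ is a simple closed curve that winds once around the origin and meets the positive axis only at $e^{-\delta/\Sigma}$. It encloses all poles $a_i/\zeta$ of the first integrand in \eqref{EAB}, because $a_i/\zeta=\mu_i/(1+\mu_i)\le1-1/D<e^{-\delta/\Sigma}$. By Cauchy's theorem,
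\begin{equation}\label{Econt}
\Sigma A(x)=\frac1{2\pi\ii}\int_{\mathcal C_\delta}F(w)e^{sw}\,\dd w.
\end{equation}

(a) It suffices to consider a sequence along which $R\to\infty$ and $s\to s_*$ within $[-s_0,s_0]$. Take $\delta=0$. The range of $t$ exhausts $\bbR$, and the integrand converges pointwise to $e^{-w^3/3+s_*w}$ by \eqref{Elocal}. By \eqref{Eglobal}, it is bounded by $e^{s_0|t|-c|t|^3}+e^{-|t|}$ once $cR^2\ge s_0+1$. Dominated convergence and \eqref{EAi} give $\Sigma A(x)\to\Ai(s_*)$.

(b) We have $|e^{sw}|\le e^{-\delta s}$ on $\mathcal C_\delta$. On the vertical piece, which has length $2\delta$, \eqref{Elocal} gives $|F|\le e^{C\delta^3}$. The integral of $|F|$ over the two remaining pieces is at most $C$, by \eqref{Eglobal} and $R\ge1/2$. Hence
\[
\Sigma|A(x)|\le C(1+\delta e^{C\delta^3})e^{-\delta s}\le Ce^{C_0\delta^3-\delta s}
\]
with an absolute constant $C_0$. Fix $\epsilon\in(0,1/8]$ with $C_0\epsilon^2\le1/2$, and take $\delta=\epsilon(\sqrt s\wedge R)$. The exponent is then at most $-\delta s/2$.
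\end{proof}

\subsection{Right tail bound}

\begin{proof}[Proof of Theorem \ref{Tdet}(b)]
We may assume that $s\ge1$, so that $\eta=\sqrt s\wedge R\ge1/2$. Let $L=\lceil\Gamma+s\Sigma\rceil$. Lemma \ref{Lint}(b) gives
\[
|A(L+x+y)|\le C\Sigma^{-1}e^{-cs\eta}e^{-c(x+y)/\Sigma}\quad\text{for }x,y\in\bbZ_+.
\]
Squaring and summing, with $\Sigma\ge1$, we obtain $\|\sfA_L\|_2\le Ce^{-cs\eta}$. The same bound holds for $\sfB_L$. By Proposition \ref{Pdet} and \eqref{Etrace},
\[
\bfP(G\ge L)=1-\det(I-\sfA_L\sfB_L)\le Ce^{-cs\eta}.\qedhere
\]
\end{proof}

\subsection{Tracy--Widom fluctuations}\label{S3TW}

\begin{proof}[Proof of Theorem \ref{Tdet}(a)]
Fix $s$ and let $L=\lfloor\Gamma+s\Sigma\rfloor+1$. Eventually $L\ge1$, because $\Gamma/\Sigma\ge R^2$ by \eqref{Esize}. Embed $\ell^2(\bbZ_+)$ isometrically in $L^2(0,\infty)$ by sending the basis vector at $x$ to $\Sigma^{1/2}\mathbf 1_{[x/\Sigma,(x+1)/\Sigma)}$, and extend operators by zero on the orthogonal complement. This preserves determinants and turns $\sfA_L$ into the integral operator with kernel
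\[
\Sigma A\big(L+\lfloor\Sigma u\rfloor+\lfloor\Sigma v\rfloor\big),\qquad u,v>0.
\]
The argument of $A$ differs from $\Gamma+(s+u+v)\Sigma$ by at most $2$. By Lemma \ref{Lint}, the kernel converges pointwise to $\Ai(s+u+v)$ and is eventually bounded by $C_se^{-c(u+v)}$, where $C_s$ depends only on $s$. By dominated convergence, $\sfA_L$ tends in Hilbert--Schmidt norm to the operator $\mathsf{Ai}_s$ with kernel $\Ai(s+u+v)$. So does $\sfB_L$. Now Proposition \ref{Pdet}, \eqref{Etrace} and \eqref{EGUE} yield
\[
\bfP(G\le\Gamma+s\Sigma)=\det(I-\sfA_L\sfB_L)\to\det(I-\mathsf{Ai}_s^2)=F_{\GUE}(s).\qedhere
\]
\end{proof}

\subsection{Ergodic parameters}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Since $c_1<r<c_2$, there are deterministic $z_1<z_2$ in $(\bar\alpha,1/\bar\beta)$ such that $\partial_zg_z(r,1)$ is negative at $z_1$ and positive at $z_2$. Apply the ergodic theorem to $\bfa$ and to $\bfb$ separately. For a.e.\ $(\bfa,\bfb)$ and all large $k$, it gives $g_{m_k,n_k}'(z_1)<0<g_{m_k,n_k}'(z_2)$. Then $z_1<\zeta_{m_k,n_k}<z_2$, and so
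\[
D\le D_0:=\frac{z_1}{z_1-\bar\alpha}\vee\frac1{1-\bar\beta z_2}.
\]
By \eqref{Esize}, $\Sigma\to\infty$ a.s., and $\Sigma^3\le D_0^3(r+2)n_k$ for large $k$. In particular $R\to\infty$, and (a) follows from Theorem \ref{Tdet}(a). For (b), apply Theorem \ref{Tdet}(b) at the point $s'=n_ks/\Sigma$ and note that
\[
s'(\sqrt{s'}\wedge R)=\frac{(n_ks)^{3/2}}{\Sigma^{3/2}}\wedge\frac{n_ks}{D}\ge\frac{n_k(s^{3/2}\wedge s)}{D_0^{3/2}(r+2)^{1/2}}.\qedhere
\]
\end{proof}

We note one consequence for later use. The convex functions $g_{m_k,n_k}$ converge a.s.\ to $z\mapsto g_z(r,1)$ at the rational points of $(\bar\alpha,1/\bar\beta)$, hence uniformly on $[z_1,z_2]$. This interval contains the minimizers, so $\gamma_{m_k,n_k}\to g(r,1)$. Since $\Sigma=o(n_k)$, under the hypotheses of Theorem \ref{Tmain} we have
\begin{equation}\label{EWLLN}
n_k^{-1}G(m_k,n_k)\to g(r,1)\quad\text{in $\bfP_{\bfa,\bfb}$-probability, for a.e. }(\bfa,\bfb).
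\end{equation}

\section{Limit shape}\label{S4}

We now prove Theorem \ref{Tshape}. Both $G$ and $g$ are coordinatewise nondecreasing, and $g$ is homogeneous of degree one. It is therefore enough to prove almost sure convergence for fixed rational $s,t>0$, as $N$ runs through the powers of a fixed rational $\theta>1$. Indeed, by monotonicity all limit points in the theorem then lie in $[\theta^{-2}g(s,t),\theta^2g(s,t)]$, simultaneously for all real $s,t>0$, and we can let $\theta\downarrow1$. Below, $N$ runs through these powers, $m=\lfloor Ns\rfloor$ and $n=\lfloor Nt\rfloor$.

\subsection{Upper bound in the geometric model}

Fix $z\in[\bar\alpha,1/\bar\beta]$ with $g_z(s,t)<\infty$. If there is no such $z$, there is nothing to prove. Almost surely $a_i<z<1/b_j$ for all $i,j$, and the ergodic theorem gives
\[
\Gamma\le ng_{m,n}(z)=Ng_z(s,t)+o(N).
\]
Let $V_N=\sum_{i\le m}\kappa_2(\mu_i(z))+\sum_{j\le n}\kappa_2(\nu_j(z))$. The functions $\mu_i(\cdot)$ are decreasing and the functions $\nu_j(\cdot)$ are increasing. So, whether $z\le\zeta$ or $z\ge\zeta$, the common value of the two middle sums in \eqref{Ecum} is at most $V_N$. Since $\kappa_3=\kappa_2\sqrt{1+4\kappa_2}$, it follows that $\Sigma^2\le1+4V_N$. Also, $\Sigma\to\infty$ by \eqref{Esize}. For $\epsilon>0$ and large $N$, Theorem \ref{Tdet}(b) and $R\ge1/2$ give
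\[
\bfP(G\ge\Gamma+\epsilon N)\le\frac{C\Sigma^2}{\epsilon^2N^2}\le\frac{C(1+4V_N)}{\epsilon^2N^2}.
\]

These bounds are summable for a.e.\ $(\bfa,\bfb)$. To see this, put $X_i=1+\mu_i(z)$ and $Y_j=1+\nu_j(z)$. Interchanging sums bounds $\sum_NV_N/N^2$ by a multiple of $\sum_iX_i^2/i^2+\sum_jY_j^2/j^2$. The $X_i$ are identically distributed and integrable, and $\sum_i(1\wedge x^2/i^2)\le2x$ for $x>0$. Hence $\sum_i(1\wedge X_i^2/i^2)$ has finite mean, and $\sum_iX_i^2/i^2<\infty$ a.s. The same applies to the $Y_j$.

By the Borel--Cantelli lemma, $\limsup G/N\le g_z(s,t)$ a.s. Taking a minimizing sequence of values of $z$ gives $\limsup G/N\le g(s,t)$ a.s.

\subsection{Lower bound in the geometric model}

Let $0<p<\bar\alpha$ and $0<q<\bar\beta$. We mark with a tilde the objects built from the ergodic sequences $(a_i\wedge p)$ and $(b_j\wedge q)$, and couple the weights so that $\widetilde W\le W$. The new marginals have atoms at their right endpoints $p$ and $q$, and $pq<1$. Hence $\tilde c_1=0$ and $\tilde c_2=\infty$, and \eqref{EWLLN} shows that $\widetilde G/N\to\tilde g(s,t)$ in probability.

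To obtain almost sure convergence, we use the Efron--Stein inequality \cite{Steele}. It states that $\Var Z\le\frac12\sum_d\bfE(Z-Z_d)^2$ when $Z$ is a square-integrable function of independent inputs and $Z_d$ results from resampling input $d$. As inputs we take the antidiagonals $i+j=d$ of the $m\times n$ rectangle. Each path meets an antidiagonal once, so resampling it changes $\widetilde G$ by at most the largest of its old and new weights. The fourth moments of the weights $\widetilde W(i,j)$ are bounded. Thus, with a constant depending on $p,q,s,t$,
\[
\Var\widetilde G\le\sum_d\bfE\max_{i+j=d}\widetilde W(i,j)^2\le\sum_d\Big(\sum_{i+j=d}\bfE\widetilde W(i,j)^4\Big)^{1/2}=O(N^{3/2}).
\]
Chebyshev's inequality and the Borel--Cantelli lemma give $(\widetilde G-\bfE\widetilde G)/N\to0$ a.s. The limit in probability then forces $\bfE\widetilde G/N\to\tilde g(s,t)$. Therefore $\liminf G/N\ge\tilde g(s,t)$ a.s.

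Finally, let $p\uparrow\bar\alpha$ and $q\uparrow\bar\beta$ along a sequence for which the minimizer in the formula for $\tilde g(s,t)$ converges. Its limit $z$ lies in $[\bar\alpha,1/\bar\beta]$, and Fatou's lemma gives $\liminf\tilde g(s,t)\ge g_z(s,t)\ge g(s,t)$. This proves Theorem \ref{Tshape} for the geometric model.

\subsection{The exponential model}

For $\epsilon>0$, the weights $\lfloor W(i,j)/\epsilon\rfloor$ form a geometric model with the ergodic parameters $(e^{-\epsilon a_i})$ and $(e^{-\epsilon b_j})$. Its last-passage time $G^\epsilon$ satisfies $0\le G-\epsilon G^\epsilon\le\epsilon(m+n)$. Writing the variable of minimization as $e^{\epsilon z}$, we have shown that, almost surely,
\[
\lim_{N\to\infty}\frac{\epsilon G^\epsilon}N=\inf_{z\in[-\underline\alpha,\underline\beta]}\bigg\{s\int\frac{\epsilon\,\alpha(\dd a)}{e^{\epsilon(a+z)}-1}+t\int\frac{\epsilon\,\beta(\dd b)}{e^{\epsilon(b-z)}-1}\bigg\}.
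\]
Since $1/x-\epsilon/2\le\epsilon/(e^{\epsilon x}-1)\le1/x$ for $x\ge0$, the right-hand side lies between $g(s,t)-\epsilon(s+t)/2$ and $g(s,t)$. Letting $\epsilon\downarrow0$ along a sequence completes the proof of Theorem \ref{Tshape}. \qed

\appendix
\section{Tracy--Widom GUE distribution and Fredholm determinants}\label{App}

The Airy function has the representation
\begin{equation}\label{EAi}
\Ai(s)=\frac1{2\pi\ii}\int e^{-w^3/3+sw}\,\dd w,
\end{equation}
where the contour is $w=-|t|+\ii t$ with $t$ increasing through $\bbR$. This is the usual integral over the rays of arguments $\pm\pi/4$, after the substitution $w\mapsto-w$. Let $\mathsf{Ai}_s$ be the Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel $\Ai(s+u+v)$. Its square is the Airy kernel operator on $L^2(s,\infty)$, translated to the origin. The Tracy--Widom GUE distribution \cite{TW} is
\begin{equation}\label{EGUE}
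F_{\GUE}(s)=\det(I-\mathsf{Ai}_s^2).
\end{equation}

Write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. If $S,T$ are Hilbert--Schmidt and $K,K'$ are trace class, then $\det(I-ST)=\det(I-TS)$ and
\begin{equation}\label{Etrace}
\|ST\|_1\le\|S\|_2\|T\|_2,\qquad|\det(I-K)-\det(I-K')|\le\|K-K'\|_1\,e^{1+\|K\|_1+\|K'\|_1}.
\end{equation}
See \cite[Chapters 2 and 3]{Simon}.

\end{document}
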